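\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Db}{\mathrm{D}^b}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
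\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\arccot}{arccot}

\title{All stability conditions on generic complex tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the whole manifold $\Stab(X)$ of numerical stability conditions on a generic complex torus $X$ of dimension at least three: it has $2^{2^{\aleph_0}}$ connected components, and each of them is biholomorphic to $\CC\times\HH$. The classification extends to a class of simple tori which may carry Hodge classes, including all simple non-algebraic tori of dimension three. On these tori every complexified K\"ahler class defines a stability condition with the support property.
\end{abstract}

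\maketitle

\section{Introduction}

By a theorem of T.~Bridgeland \cite{Br1}, the numerical locally finite stability conditions on the derived category $\Db(X)$ of a compact complex manifold form a complex manifold $\Stab(X)$. It is connected for curves \cite{Br1,Ok,Ma}. D.~Huybrechts, E.~Macr\`i and P.~Stellari \cite{HMS} proved connectedness for generic tori of dimension two, and L.~Fu, C.~Li and X.~Zhao \cite{FLZ} did so for abelian threefolds of Picard number one, assuming the support property. Recently C.~Li \cite{Li} constructed stability conditions on all projective manifolds, and A.~Nordskova \cite{No} and G.~Ouchi and T.~Yoshida \cite{OY} used spherical twists to find projective manifolds for which $\Stab(X)$ has infinitely many components.

A complex torus $X$ of dimension $d$ is \emph{generic} if it has no nonzero Hodge classes of degree $2p$ for $0<p<d$. For $d\ge3$, S.~Meinhardt \cite{Me} studied the set $U(X)$ of stability conditions in which all skyscraper sheaves $k(x)$ are semistable of one phase and all $L\in\hat X=\Pic^0(X)$ are semistable of one phase. He showed that $U(X)$ is a simply connected component of $\Stab(X)$, and he left open whether there are others. There are, and we find all of them.

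\begin{theorem}\label{main}
Let $X$ be a generic complex torus of dimension $d\ge3$. Consider the pairs of functions $a:X\to\ZZ_{\ge0}$ and $b:\hat X\to\ZZ_{\ge0}$ which both take the value $0$ and satisfy $m(a,b):=2(\sup a+\sup b)<d$. For each such pair and each $(u,v)\in\CC^2$ with
\begin{equation}\label{strip}
0<\Rea(u-v)<d-m(a,b)
\end{equation}
there is exactly one $(Z,\cP)\in\Stab(X)$ such that, for all $x\in X$ and $L\in\hat X$,
\begin{align*}
Z(k(x))&=e^{i\pi u}, & k(x)&\in\cP(\Rea u+2a(x)),\\
Z(L)&=e^{i\pi v}, & L&\in\cP(\Rea v-2b(L)).
\end{align*}
For fixed $(a,b)$ these stability conditions form a connected component $U_{a,b}$, biholomorphic to the domain \eqref{strip}, and
\[ \Stab(X)=\coprod_{(a,b)}U_{a,b}. \]
In particular, $\Stab(X)$ has $2^{2^{\aleph_0}}$ components, each biholomorphic to $\CC\times\HH$, where $\HH$ is the upper half-plane. All its points have the support property.
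\end{theorem}

Meinhardt's component is $U_{0,0}$. It is the only one preserved by $X\times\hat X$, since this group translates $a$ and $b$. On an abelian variety, by contrast, $X\times\hat X$ acts trivially \cite{Po1} and all points have the same phase \cite{FLZ}.

We deduce Theorem \ref{main} from a classification which allows Hodge classes. Recall that a torus is \emph{simple} if it has no subtori except $0$ and itself. We call a simple torus $X$ of dimension $d\ge3$ \emph{tame} if for every rational class $\alpha$ of type $(2,2)$ there is a K\"ahler class $\omega$ with $\int_X\alpha\,\omega^{d-2}=0$. Generic tori are tame. So are all simple non-algebraic tori of dimension three, the tori of Weil type used by C.~Voisin \cite{Vo}, and very general tori with a nondegenerate indefinite line bundle (Example \ref{ex}).

Let $\Sigma$ be the set of isomorphism classes of shifts of the sheaves $k(x)$ and of the simple bundles admitting a projectively flat Hermitian metric. We say that a stability condition has \emph{finite length} if every $\cP(t)$ does. Locally finite stability conditions have finite length.

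\begin{theorem}\label{tame}
Let $X$ be a tame torus.
\begin{enumerate}
\item[(a)] Taking the central charge and the phases of the objects of $\Sigma$ is a bijection from the numerical stability conditions of finite length to the pairs $(Z,\phi)$, where $Z$ is numerical and $\phi:\Sigma\to\RR$ satisfies
\[ \phi(S[1])=\phi(S)+1,\qquad Z(S)\in\RR_{>0}\,e^{i\pi\phi(S)}, \]
\[ \phi(S)<\phi(S')\quad\text{whenever }S\ne S'\text{ and }\Hom(S,S')\ne0. \]
\item[(b)] For every $B\in H^{1,1}(X,\RR)$ and every K\"ahler class $\omega$ there is a stability condition $\sigma_{B,\omega}$ with central charge $Z(E)=-\int_Xe^{-B-i\omega}\ch(E)$, in which all $k(x)$ are stable of phase $1$. Its semistable objects satisfy
\begin{equation}\label{BG}
\big|e^{-B}\ch(E)\big|_\omega\cdot\int_X\frac{\omega^d}{d!}\ \le\ |Z(E)|,
\end{equation}
with equality on $\Sigma$. Here $|\cdot|_\omega$ is the Euclidean norm on constant forms. In particular, $\sigma_{B,\omega}$ has the support property.
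\end{enumerate}
\end{theorem}

Proposition \ref{supp} says which pairs in (a) have the support property. The next theorem extends two features of the generic case.

\begin{theorem}\label{more}
\begin{enumerate}
\item[(a)] If $X$ is tame and $\NS(X)_\QQ$ is spanned by a class of signature $(p,q)$, then the $\sigma_{B,\omega}$ include a family whose $\CC$-orbit is a contractible connected component of $\Stab(X)$, biholomorphic to $\CC\times\Sym^p\HH\times\Sym^q\HH$.
\item[(b)] For every simple non-algebraic torus $X$ of dimension $d\ge3$, tame or not, $\Stab(X)$ has at least $2^{2^{\aleph_0}}$ connected components.
\end{enumerate}
\end{theorem}

We do not obtain a classification for tori which are not tame.

\medskip\noindent\textbf{Conventions.}
$\Db(X)$ is the derived category of complexes of $\cO_X$-modules with bounded coherent cohomology. A central charge is \emph{numerical} if it factors through the lattice $\Lambda=\ch(K(X))\subset H^*(X,\QQ)$. For a generic torus $\Lambda$ is the quotient of $K(X)$ by the kernel of the Euler form. The \emph{support property} means $\|\ch(E)\|\le C|Z(E)|$ for all semistable $E$. As in \cite{Me}, it is not part of the definition of $\Stab(X)$. Angle brackets denote closure under extensions.

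\section{Sheaves on simple tori}

Throughout this section $X$ is a simple non-algebraic torus of dimension $d\ge3$. A tame torus is of this kind, because the square of an ample class would violate tameness. We compute the morphisms between the objects of $\Sigma$ and show that these objects generate $\Db(X)$ in the tame case.

Two standard facts will be used. First, a nonzero $\delta\in\NS(X)_\QQ$ is nondegenerate, since its kernel defines a subtorus, and it is indefinite. So its number $\ind\delta$ of negative eigenvalues lies in $[1,d-1]$. Second, every proper closed analytic subset of $X$ is finite; see \cite[\S10]{Ue} and \cite[\S3]{Vo}. So sheaves of rank zero have finite length.

\begin{defin}
An \emph{elementary sheaf of slope} $\delta\in\NS(X)_\QQ$ is a vector bundle $E$ with $\End(E)=\CC$ which has a Hermitian metric with curvature $-2\pi i\,\delta\cdot\id_E$, where $\delta$ is viewed as a constant form. The elementary sheaves of slope $\infty$ are the $k(x)$.
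\end{defin}

Thus $\Sigma$ consists of the shifts of elementary sheaves, and we give $S[n]$ the slope of $S$. An elementary bundle has $\ch(E)=\rk(E)e^\delta$. A unitary flat bundle on $X$ is a direct sum of line bundles in $\hat X$, because $\pi_1(X)$ is abelian. In particular, the elementary sheaves of slope $0$ are the $L\in\hat X$.

\begin{lemma}\label{ext}
Every slope occurs. Let $S$ and $S'$ be elementary sheaves.
\begin{enumerate}
\item[(a)] If the slopes agree and $S\not\cong S'$, then $\Ext^*(S,S')=0$.
\item[(b)] If the slopes $\delta,\delta'$ differ, then $\Ext^k(S,S')\neq0$ for exactly one $k=\nu(S,S')$. It equals $0$ if $\delta'=\infty$, $d$ if $\delta=\infty$, and $\ind(\delta'-\delta)$ otherwise. In particular, $\nu(S,S')+\nu(S',S)=d$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\delta\in\NS(X)_\QQ$ choose $n>0$ and a line bundle $M_\delta$ with constant Chern form $[n]^*\delta=n^2\delta$. Then $[n]_*M_\delta$ has curvature $-2\pi i\,\delta\cdot\id$. Its holomorphic endomorphisms are parallel, so it is an orthogonal sum of elementary bundles of slope $\delta$.

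The assertions involving $k(x)$ are clear, so let $S,S'$ be bundles and $H=S^\vee\otimes S'$. In (a), $H$ is unitary flat. A nonzero section $f$ would be parallel, so $f^*f$ and $ff^*$ would be nonzero scalars and $f$ an isomorphism. Hence $H$ is a sum of nontrivial line bundles in $\hat X$ and has no cohomology. In (b), $[n]^*H\otimes M_{\delta'-\delta}^{-1}$ is unitary flat for suitable $n$. By the index theorem \cite[Chapter 3]{BL}, $[n]^*H$ has cohomology only in degree $\ind(\delta'-\delta)$. The cohomology of $H$ is a direct summand of it, and $\chi(H)=\rk(H)\int_X(\delta'-\delta)^d/d!\ne0$.
\end{proof}

We extend $\nu$ to $\Sigma\times\Sigma$. For elementary sheaves of the same slope put $\nu(S,S')=1$ if $S\cong S'$ and $\nu(S,S')=d-1$ otherwise. In general put $\nu(S[m],S'[n])=\nu(S,S')+m-n$. The term $-1$ in the next inequality comes from non-algebraicity, and the classification rests on it.

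\begin{lemma}\label{triangle}
For all $S,S',S''\in\Sigma$ we have
\[ \nu(S,S'')\le\nu(S,S')+\nu(S',S'')-1. \]
\end{lemma}

\begin{proof}
We may assume that the three objects are sheaves. If all slopes agree, the inequality is immediate. If $S'$ shares its slope with exactly one of the other two, then one term on the right equals the left side and the other is at least $1$. If only $S$ and $S''$ share a slope, the right side is $d-1$. If the slopes are distinct and one of them is $\infty$, the inequality follows from $1\le\ind\le d-1$.

It remains to prove $\ind(\alpha+\beta)<\ind\alpha+\ind\beta$ when $\alpha,\beta,\alpha+\beta\in\NS(X)_\QQ$ are nonzero. The Hermitian form $\alpha\oplus\beta$ on $X\times X$ restricts to the nondegenerate form $\alpha+\beta$ on the diagonal. The orthogonal complement of the diagonal is a rational complex subspace, so it defines a subtorus $Y$ isogenous to $X$. We have
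\[ \ind\alpha+\ind\beta=\ind(\alpha+\beta)+\ind\big((\alpha\oplus\beta)|_Y\big), \]
and the last term is positive because $Y$ is not algebraic.
\end{proof}

Call a nonzero reflexive sheaf \emph{irreducible} if it has no nonzero subsheaf of smaller rank. The following argument is the one used in \cite{Vo,Ve,Me} when $\NS(X)=0$.

\begin{prop}\label{gen}
The triangulated category $\Db(X)$ is generated, without taking direct summands, by the $k(x)$ and the irreducible reflexive sheaves. If $X$ is tame, every irreducible reflexive sheaf is elementary.
\end{prop}

\begin{proof}
Use induction on the rank of a sheaf. Torsion sheaves have finite length. A torsion-free sheaf $F\ne0$ is either an extension of two sheaves of smaller rank, or it has finite colength in the irreducible sheaf $F^{\vee\vee}$. This proves the first statement.

An irreducible reflexive sheaf $F$ of rank $r$ is slope stable for every K\"ahler class. If $X$ is tame, choose $\omega$ with $\int_X(2rc_2(F)-(r-1)c_1(F)^2)\,\omega^{d-2}=0$. By Bando and Siu \cite{BS}, a stable reflexive sheaf with equality in the Bogomolov inequality is locally free and has a projectively flat Hermitian metric. A conformal change makes the curvature constant, and stability gives $\End(F)=\CC$.
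\end{proof}

\begin{example}\label{ex}
(i) A generic torus is simple, since a subtorus has a nonzero Hodge class. Hence it is tame. The tori of \cite[\S3]{Vo} are shown there to be simple with all Hodge classes of degree $4$ orthogonal to one $\omega^2$, so they are tame.

(ii) Let $X$ be simple and non-algebraic of dimension $3$. Rational $(2,2)$-classes $\alpha$ on $X$ correspond to elements of $\NS(\hat X)_\QQ$. If $\int_X\alpha\,\omega$ had no zero on the K\"ahler cone, this element would be nonzero and semidefinite. That is impossible, as $\hat X$ is simple and non-algebraic. So $X$ is tame.

(iii) Fix an integral symplectic form $h$ on $\ZZ^{2d}$ and $p,q\ge1$ with $p+q=d\ge3$. The complex structures for which $h$ has type $(1,1)$ and signature $(p,q)$ form a conjugacy class of $\mathrm{Sp}(2d,\RR)$, and the corresponding circle groups generate this group. Outside countably many proper real analytic subsets, every Hodge class and every rational complex subspace is therefore invariant under $\mathrm{Sp}(2d,\RR)$. The torus is then simple, and its Hodge classes are the multiples of the powers of $h$. The number $\int_X h^2\omega^{d-2}$ is a positive multiple of $\sum_{j<k}\lambda_j\lambda_k$, where the eigenvalues $\lambda_j$ of $h$ with respect to $\omega$ are arbitrary subject to their signs. It takes both signs, so the torus is tame.
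\end{example}

\section{The stability conditions on tame tori}

Our goal here is Theorem \ref{tame}(a). After two general constructions we show that the objects of $\Sigma$ are always stable. We then recover a stability condition from their phases, and finally prove that all admissible phases occur.

A \emph{simple system} in a $\CC$-linear triangulated category $\cD$ is a set $\cS$ of objects which generates $\cD$ without taking summands, such that for $S,S'\in\cS$ we have $\End(S)=\CC$, $\Hom(S,S')=0$ if $S\ne S'$, and $\Hom(S,S'[k])=0$ if $k<0$. This is a possibly infinite simple-minded collection, and the next lemma is well known (cf.\ \cite{KY}).

\begin{lemma}\label{smc}
If $\cS$ is a simple system, then $\langle\cS\rangle$ is the heart of a bounded t-structure. It has finite length and its simple objects are the members of $\cS$. In particular, $\cS$ is a basis of $K(\cD)$.
\end{lemma}

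\begin{proof}
Write an object as an iterated extension of as few shifts $S[k]$ as possible. Suppose that a factor $S[k]$ is directly followed by $S'[k']$ with $k<k'$. The connecting map $S'[k']\to S[k+1]$ is zero or invertible, and it is not invertible by minimality. So the two factors can be exchanged, and we may sort all factors by decreasing $k$. By \cite[Lemma 3.2]{Br1}, $\langle\cS\rangle$ is a bounded heart. A nonzero subobject of $S\in\cS$ contains some $S'\in\cS$, and $S'\to S$ is invertible. Hence $S$ is simple.
\end{proof}

\begin{lemma}\label{tilt}
Let $\cS=\cS_1\sqcup\cS_2\sqcup\cN$ be a simple system such that $\Hom(S,S'[k])=0$ for all $k$ and all distinct $S,S'\in\cS_2\cup\cN$. Let $Z:K(\cD)\to\CC$ satisfy $Z(\cS_1)\subset\HH$, $Z(\cS_2)\subset\RR_{<0}$ and $Z(\cN)\subset\RR_{>0}$. Then there is a stability condition $(Z,\cP)$ of finite length with $\cS_1\subset\cP((0,1])$ and $\cP(1)=\langle\cS_2,\cN[1]\rangle$.
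\end{lemma}

\begin{proof}
In $\cA=\langle\cS\rangle$ take the torsion pair with $\cF=\langle\cN\rangle$ and $\cT=\{E\mid\Hom(E,\cF)=0\}$. Let $\cA^\sharp=\langle\cF[1],\cT\rangle$ be the tilted heart \cite{HRS}; it contains $\cS_1$ and $\cS_2$. We write $H^k$ for cohomology with respect to $\cA$. Let $\rho:K(\cD)\to\ZZ$ count the factors in $\cS_1$.

For $E\in\cA^\sharp$ we have $\rho(E)=\rho(H^0E)\ge0$, and $\Ima Z(E)>0$ if $\rho(E)>0$. If $\rho(E)=0$, orthogonality gives $E=F[1]\oplus G$ with $F\in\cF$ and $G\in\langle\cS_2\rangle$. Hence $Z$ is a stability function on $\cA^\sharp$, whose objects of phase $1$ are those with $\rho=0$. If such an object $F[1]\oplus G$ is a subobject of some $E\in\cA^\sharp$, with quotient $Q$, there is an exact sequence
\[ 0\to F\to H^{-1}E\to H^{-1}Q\to G\to H^0E. \]
The map $H^{-1}Q\to G$ vanishes by orthogonality. So the lengths of $F$ and $G$ are bounded in terms of $E$, and ascending chains of subobjects of $E$ with $\rho=0$ become stationary.

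We check the two chain conditions of \cite[Proposition 2.4]{Br1}, which imply the Harder--Narasimhan property. In a descending chain of subobjects $\rho$ is eventually constant. The successive quotients then have phase $1$, so the phases in the chain do not increase. In a chain of quotients $\rho$ is eventually constant too, and the chain becomes stationary by what we just proved. Finally, $\cP(1)$ has finite length, and $\rho$ bounds the length in $\cP(t)$ for $0<t<1$.
\end{proof}

For abelian varieties and numerical stability conditions, the analogue of the next proposition is in \cite{Po2,FLZ}. The proof in \cite{FLZ} uses invariance under $X\times\hat X$, which fails for us, and we replace it by an infinitesimal argument. The comparison of extreme cohomology sheaves follows an argument credited there to A.~Bayer.

\begin{prop}\label{rigid}
Let $X$ be a simple non-algebraic torus of dimension $d\ge3$, and let $\cD\subset\Db(X)$ be a full triangulated subcategory containing $E\in\Sigma$. Then $E$ is semistable in every stability condition on $\cD$, and stable in every stability condition of finite length.
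\end{prop}

\begin{proof}
We may assume that $E$ is a sheaf, of slope $\delta$. We claim that in a triangle $F\to E\to G\to F[1]$ with $\Hom(F,G[k])=0$ for all $k\le0$, one of $F$ and $G$ is zero.

We define a natural transformation $\kappa_C:C\to C\otimes W[1]$ on $\Db(X)$, where $W$ is a trivial bundle. If $\delta=\infty$, let $W=\cO_X$ and $\kappa_C=\id_C\otimes\xi$ for some $0\ne\xi\in H^1(\cO_X)$. Otherwise let $W=\Omega^1_X$ and $\kappa_C=\mathrm{at}_C-\id_C\otimes\delta$, where the Atiyah class $\mathrm{at}$ is normalized to give $c_1$ on line bundles. In both cases $\kappa_E=0$, and $\kappa$ commutes with shifts up to sign.

Let $C'\to C\to C''\to C'[1]$ be a triangle with $\kappa_C=0$ and $\Hom(C',C'')=0$. By naturality $\kappa_{C'}$ factors through a map $C'\to C''\otimes W$, and $\kappa_{C''}$ factors through a map $C'[1]\to C''\otimes W[1]$. So both vanish. Applying this to our triangle and then to truncation triangles, we see that $\kappa_H=0$ for every cohomology sheaf $H$ of $F$ or $G$.

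Such an $H$ is an iterated extension of elementary sheaves of slope $\delta$. Indeed, for $\delta=\infty$ the trace of $\kappa_H$ is $\rk(H)\xi$, so $H$ has rank zero. For $\delta\ne\infty$ the sheaf $H\otimes E^\vee$ has vanishing Atiyah class. It thus has a holomorphic connection and is locally free. By Matsushima and Morimoto \cite{Mat,Mo}, a bundle with a holomorphic connection on a torus is an iterated extension of line bundles $L\in\hat X$. Hence $H$ is a direct summand of the iterated extension $H\otimes E^\vee\otimes E$ of the elementary bundles $E\otimes L$. These iterated extensions form an abelian category by Lemmas \ref{ext}(a) and \ref{smc}, so they are closed under summands.

By Lemma \ref{ext}(a), our triangle is now a direct sum of triangles, each lying in the triangulated category generated by one elementary sheaf $S$ of slope $\delta$. For $S\not\cong E$ the components satisfy $G_S\cong F_S[1]$, so they vanish because $\Hom(F,G[-1])=0$. Thus all cohomology sheaves of $F$ and $G$ lie in $\langle E\rangle$. Suppose $F,G\ne0$. Let $H^m(F)$ be the highest and $H^n(G)$ the lowest nonzero cohomology sheaf. A composition $H^m(F)\twoheadrightarrow E\hookrightarrow H^n(G)$ shows $\Hom(F,G[n-m])\ne0$, so $n>m$. But then $H^m(F)$ injects into $H^m(E)$ and $H^n(E)$ surjects onto $H^n(G)$. This forces $m=n=0$, a contradiction, and the claim follows.

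Applied to the first Harder--Narasimhan factor, the claim shows that $E$ lies in some $\cP(t)$. Suppose $\cP(t)$ has finite length. Let $M\subset E$ be a simple subobject and $F\subset E$ a maximal subobject in $\langle M\rangle$. Then $\Hom(F,E/F)=0$, so $F=E$ by the claim. We get a nonzero endomorphism $E\twoheadrightarrow M\hookrightarrow E$, which is invertible. Hence $E\cong M$.
\end{proof}

For the rest of this section $X$ is tame. For a subset $J\subset\Sigma$ closed under shifts, let $\cD_J$ be the triangulated subcategory it generates. By Proposition \ref{gen}, $\cD_\Sigma=\Db(X)$. By Lemma \ref{ext}, a subset $\cS\subset J$ is a simple system in $\cD_J$ if it contains exactly one shift of each object of $J$ and $\nu(S,S')\ge1$ for all $S,S'\in\cS$ of different slopes. An example for $J=\Sigma$ is
\[ \cS^0=\{\text{elementary bundles}\}\cup\{k(x)[-1]\mid x\in X\}, \]
on which $\nu\ge1$ holds for all pairs.

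Let $\phi:J\to\RR$ satisfy $\phi(S[1])=\phi(S)+1$. We define the \emph{gap}
\[ g(S,S')=\phi(S')+\nu(S,S')-\phi(S), \]
which does not change when $S$ or $S'$ is shifted. Note that $g(S,S)=1$. We call $t\in\RR$ \emph{regular} if there are no $S,S'\in J$ with $\phi(S)=t$ and $g(S,S')=0$. A simple system $\cS\subset J$ is \emph{adapted to} $t$ if $\phi(\cS)\subset(t-1,t+1)$ and $\nu\ge1$ on all of $\cS\times\cS$.

\begin{lemma}\label{adapted}
If $g\ge0$ and $t$ is regular, there is a simple system adapted to $t$.
\end{lemma}

\begin{proof}
Let $V$ be the set of $S'\in J$ for which there is an $S\in J$ with $\phi(S)\ge t$ and $\nu(S,S')\le1$. Then $V[1]\subset V$, and $V$ contains all objects of phase $\ge t$. For $S,S'$ as above, $\phi(S')\ge\phi(S)+g(S,S')-1>t-1$ by regularity. Hence $\cS=\{S\in V\mid S[-1]\notin V\}$ contains exactly one shift of each object, and $\phi(\cS)\subset(t-1,t+1)$. By Lemma \ref{triangle}, $S\in V$ and $\nu(S,S'')\le1$ imply $S''\in V$. For $S,S'\in\cS$ we have $S'[-1]\notin V$, so $\nu(S,S'[-1])\ge2$, that is, $\nu(S,S')\ge1$.
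\end{proof}

An adapted system reduces semistability of phase $t$ to semistability in the sense of King \cite{Ki}.

\begin{prop}\label{king}
Let $(Z,\cP)$ be a stability condition on $\cD_J$, not necessarily numerical, with $S\in\cP(\phi(S))$ for all $S\in J$ and with $g\ge0$. Let $\cS$ be adapted to $t$, and put $\cA=\langle\cS\rangle$ and $\theta=\Ima(e^{-i\pi t}Z)$.
\begin{enumerate}
\item[(a)] The t-structure $(\cP(>t),\cP(\le t))$ is the tilt of $\cA$ at the torsion-free class
\[ \cF=\{E\in\cA\mid\theta(E')\le0\text{ for all subobjects }E'\subset E\}, \]
and $\cP(t)=\{E\in\cF\mid\theta(E)=0\}$.
\item[(b)] For $E\in\cP(t)$, the class $[E]\in K(\cD_J)_\RR$ is a finite sum of classes $w$ with $Z(w)\in\RR_{\ge0}e^{i\pi t}$, each of the form
\[ w=\alpha[S]\qquad\text{or}\qquad w=\alpha[S]+\beta[S']. \]
Here $S,S'\in\cS$ and $\alpha,\beta>0$, and in the second case $\nu(S,S')=1$ and $\phi(S)>t>\phi(S')$.
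\end{enumerate}
\end{prop}

\begin{proof}
(a) Since $\cA\subset\cP((t-1,t+1))$, we have $\cA[k]\subset\cP(>t)$ for $k\ge1$ and $\cA[k]\subset\cP(<t)$ for $k\le-1$. Hence $\cP(t)\subset\cA$, and the t-structure is the tilt of $\cA$ at the torsion pair $(\cA\cap\cP(>t),\,\cA\cap\cP(\le t))$. The function $\theta$ is positive on nonzero torsion objects. It is nonpositive on torsion-free objects, and among these it vanishes exactly on $\cP(t)$. As the torsion-free class is closed under subobjects, it equals $\cF$.

(b) Write $S\succeq S'$ if $\nu(S,S')=1$. This relation on $\cS$ is reflexive, and it is transitive by Lemma \ref{triangle}. By Lemma \ref{ext}, $\Ext^1(S,S')\ne0$ implies $S\succeq S'$. Let $n_S$ be the multiplicity of $S$ in $E$. Suppose $Q\subset\cS$ is closed downwards for $\succeq$. Then $\Ext^1(S,S')=0$ for $S\in Q$ and $S'\notin Q$. So a composition series of $E$ can be reordered until the factors in $Q$ form a subobject, and (a) gives
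\begin{equation}\label{hall}
\sum_{S\in Q}n_S\,\theta(S)\le0,\qquad\text{with equality for }Q=\cS.
\end{equation}
Let $\cS^+$ and $\cS^-$ be the finite sets of factors of $E$ of phase $>t$ and $<t$. Give $S\in\cS^+$ the supply $n_S\theta(S)$ and $S'\in\cS^-$ the demand $-n_{S'}\theta(S')$. The totals agree. Applying \eqref{hall} to the downward closure of $R\subset\cS^+$, we see that the supply of $R$ is at most the demand of those $S'$ which lie below some element of $R$. By the max-flow min-cut theorem there is a function $f\ge0$ on $\cS^+\times\cS^-$, supported on the pairs $S\succeq S'$, whose marginals are the supply and the demand. Then
\[ [E]=\sum_{\phi(S)=t}n_S[S]+\sum_{S,S'}f(S,S')\Big(\frac{[S]}{\theta(S)}+\frac{[S']}{|\theta(S')|}\Big). \]
Every term is killed by $\theta$. In the second sum $\phi(S)-\phi(S')=1-g(S,S')\le1$, so the central charge of every term lies in $\RR_{\ge0}e^{i\pi t}$.
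\end{proof}

Call a pair $(Z,\phi)$ as in Theorem \ref{tame}(a) \emph{admissible}. By Lemma \ref{ext}, the condition on morphisms says precisely that $g(S,S')>0$ whenever the slopes of $S$ and $S'$ differ. Suppose instead that $S$ and $S'$ have the same slope and are not shifts of each other. Their Chern characters are proportional, so $g(S,S')\in\ZZ$. For every $T\in\Sigma$ of another slope we have
\begin{equation}\label{sum}
g(S,S')+1=g(S,T)+g(T,S')>0.
\end{equation}
Hence $g\ge0$ on $\Sigma\times\Sigma$. We construct the stability condition separately according to whether $g$ has a zero.

\begin{prop}\label{positive}
An admissible pair with $g>0$ everywhere comes from a stability condition of finite length.
\end{prop}

\begin{proof}
We use Bridgeland's deformation theorem in the following form; see \cite[Theorem 7.1]{Br1}, \cite[Lemma 4.5]{Br2} and \cite[Appendix B]{BM}.
\begin{itemize}
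\item[(D)] Let $(Z,\cP)$ have the support property with constant $C$ for a normed lattice of finite rank. Then it is locally finite. Every $W$ on this lattice with $\|W-Z\|<\sin(\pi/10)/C$ is the central charge of a locally finite stability condition whose slicing has distance less than $1/10$ from $\cP$.
\end{itemize}

First let $J$ be finite up to shifts. Let $\phi_0$ be the phase function equal to $1$ on $\cS^0\cap J$; its gaps are at least $1$. For $s\in[0,1]$ put
\[ \phi_s=(1-s)\phi_0+s\phi,\qquad Z_s(S)=|Z(S)|\,e^{i\pi\phi_s(S)}. \]
This defines homomorphisms $Z_s$ on the lattice $K(\cD_J)$, which need not be numerical. The gaps of $\phi_s$ are affine in $s$, so they are bounded below by some $\varepsilon\in(0,1]$ independent of $s$. Give $K(\cD_J)_\RR$ the norm $\|\sum c_S[S]\|=\sum|c_S|\,|Z(S)|$, where $S$ runs through $\cS^0\cap J$.

Suppose that $(Z_s,\phi_s)$ comes from a stability condition on $\cD_J$. For $s=0$ this is true, with $\cP(1)=\langle\cS^0\cap J\rangle$. Every $t$ is regular, so Proposition \ref{king}(b) applies to all semistable objects. In each term $w$ the phases differ by at most $1-\varepsilon$, which gives $|Z_s(w)|\ge\sin(\pi\varepsilon/2)\|w\|$. As the $Z_s(w)$ lie on one ray, the support property holds with $C=1/\sin(\pi\varepsilon/2)$. By (D) there is an $\eta>0$, independent of $s$, such that $Z_{s'}$ lifts to a nearby stability condition if $|s'-s|<\eta$. In it every $S\in J$ is semistable by Proposition \ref{rigid}. The phase of $S$ is within $1/10$ of $\phi_s(S)$ and congruent to $\phi_{s'}(S)$ modulo $2$, so it equals $\phi_{s'}(S)$ if $\eta$ was chosen small. Finitely many steps lead to $s=1$, and we get a slicing $\cP_J$ on $\cD_J$.

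Now fix $t$ and a simple system $\cS\subset\Sigma$ adapted to $t$. Then $\cS\cap J$ is adapted to $t$ in $\cD_J$, and $\langle\cS\cap J\rangle$ is a Serre subcategory of $\langle\cS\rangle$. So Proposition \ref{king}(a) shows $\cP_J(t)\subset\cP_{J'}(t)$ for $J\subset J'$. Any finitely many objects of $\Db(X)$ lie in one $\cD_J$. Therefore $\cP(t)=\bigcup_J\cP_J(t)$ defines a stability condition with the given data. It has finite length because $\cP(t)\subset\langle\cS\rangle$.
\end{proof}

\begin{prop}\label{zero}
An admissible pair with $g(S_+,S_-)=0$ for some $S_\pm\in\Sigma$ comes from a stability condition of finite length in which $\cP(\phi(S_+))$ is generated under extensions by objects of $\Sigma$.
\end{prop}

\begin{proof}
The objects $S_\pm$ have the same slope $\delta$. After multiplying $Z$ by a scalar and adding a constant to $\phi$, we may assume $\phi(S_-)=1$. Then all objects of slope $\delta$ have integral phase. For $T$ of another slope, \eqref{sum} gives $0<g(T,S_-)<1$, so $\phi(T)\notin\ZZ$. Let $\cS_1$ be the set of those $T$ with $0<\phi(T)<1$. They satisfy $\nu(T,S_-)=0$. Lemma \ref{triangle} for the triple $(T,T',S_-)$ shows $\nu(T,T')\ge1$ for $T,T'\in\cS_1$.

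Let $S$ have slope $\delta$ and phase $1$. The integer $n(S)=\nu(T,S)=\nu(T,S)-\nu(T,S_-)$ does not depend on $T\in\cS_1$. The inequalities $g(T,S)>0$ and $g(S,T)>0$ give $0\le n(S)\le d-1$. Put
\[ \cS_2=\{S\mid n(S)\ge1\},\qquad\cN=\{S[-1]\mid n(S)=0\}. \]
Between $\cS_1$ and $\cS_2\cup\cN$ we have $1\le\nu\le d-1$ in both directions. So $\cS_1\sqcup\cS_2\sqcup\cN$ is a simple system, and Lemma \ref{tilt} applies. The objects of slope $\delta$ get the prescribed phases. So do the objects of $\cS_1$, since they lie in $\cP((0,1])$ and are semistable by Proposition \ref{rigid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tame}(a)]
In a stability condition of finite length the objects of $\Sigma$ are stable by Proposition \ref{rigid}. A nonzero map between non-isomorphic stable objects strictly raises the phase, so $(Z,\phi)$ is admissible. Since $\Lambda$ is countable, so is $\phi(\Sigma)$, and the regular $t$ are dense. For these, Lemma \ref{adapted} and Proposition \ref{king}(a) express $\cP(>t)$ and $\cP(\le t)$ in terms of $(Z,\phi)$. This determines the largest and smallest phase of every object, and hence $\cP$. Surjectivity follows from Propositions \ref{positive} and \ref{zero}.
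\end{proof}

\section{The topology of $\Stab(X)$}

To pass from the set of stability conditions to the manifold we need the support property. We give a criterion for it, verify the criterion for complexified K\"ahler classes, and then identify connected components.

\begin{prop}\label{supp}
Let $X$ be tame and let $\sigma$ correspond to the admissible pair $(Z,\phi)$. Then $\sigma$ has the support property if and only if there is a constant $C$ with $\|w\|\le C|Z(w)|$ for all of the following classes:
\begin{enumerate}
\item[(i)] $w=\ch(S)$ with $S\in\Sigma$;
\item[(ii)] $w=\alpha\ch(S)-\beta\ch(S')$ with $\alpha,\beta>0$, where $S,S'\in\Sigma$ have different slopes, $\Hom(S,S')\ne0$ and $\phi(S')-\phi(S)<1$.
\end{enumerate}
In that case the support property holds with the same constant $C$.
\end{prop}

\begin{proof}
Assume the inequality and let $E\in\cP(t)$. If $t$ is not regular, then by Proposition \ref{zero} and uniqueness $E$ is an iterated extension of objects of $\Sigma$ of phase $t$, and (i) suffices. If $t$ is regular, it is enough to bound each term in Proposition \ref{king}(b). A term $\alpha[S]$ is covered by (i). A term $\alpha[S]+\beta[S']$ with different slopes is covered by (ii) for the pair $(S,S'[1])$. If the slopes agree, then $\phi(S)-\phi(S')=1$, so the term has central charge zero. Its Chern character is a multiple of $\ch(S)$ and therefore vanishes.

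Conversely, assume the support property. It gives the bound for (i). By (D) there is an $\varepsilon>0$ such that every $W$ with $\|W-Z\|<\varepsilon$ belongs to an admissible pair $(W,\phi')$ with $|\phi'-\phi|<1/10$. For $S,S'$ as in (ii) we get $0<\phi'(S')-\phi'(S)<2$, and hence $W(w)\ne0$. But there is a $W$ with $W(w)=0$ and $\|W-Z\|=|Z(w)|/\|w\|$. Thus $|Z(w)|\ge\varepsilon\|w\|$.
\end{proof}

The phases used in the next proof are the usual Lagrangian phases. On abelian varieties they were studied by Polishchuk \cite{Po2}, together with their monotonicity under morphisms.

\begin{proof}[Proof of Theorem \ref{tame}(b)]
Put $c=\int_X\omega^d/d!$ and $\|w\|=c\,|e^{-B}w|_\omega$, and extend $Z$ to $H^*(X,\RR)$ by the same integral. For $A\in H^{1,1}(X,\RR)$ let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $A-B$ with respect to $\omega$. Diagonalizing gives
\[ Z(e^A)=-c\prod_j(\lambda_j-i),\qquad\|e^A\|=c\prod_j(1+\lambda_j^2)^{1/2}=|Z(e^A)|. \]
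So $Z(e^A)$ has the phase $\psi(A)=1-\frac1\pi\sum_j\arccot\lambda_j$, where $\arccot$ takes values in $(0,\pi)$. We set $\phi(k(x))=1$, and $\phi(E)=\psi(\delta)$ for an elementary bundle $E$ of slope $\delta$. Then $\|\ch(S)\|=|Z(S)|$ for all $S\in\Sigma$.

Let $\eta_j=\frac i2dz_j\wedge d\bar z_j$ for arbitrary linear coordinates $z_1,\dots,z_d$, and consider the nonzero classes
\[ w(s)=e^A\prod_j(\cos s_j+\eta_j\sin s_j),\qquad s\in\RR^d. \]
If no cosine vanishes, $w(s)$ is a multiple of $\exp(A+\sum\eta_j\tan s_j)$. By continuity $\|w(s)\|=|Z(w(s))|$ for all $s$. Let $\Phi(s)$ be the continuous phase of $Z(w(s))$ with $\Phi(0)=\psi(A)$. When only $s_j$ varies, $w(s)$ runs through an ellipse around the origin in a plane which $Z$ maps isometrically onto $\CC$. Hence $\partial_j\Phi$ never vanishes, and the unit vector $w/\|w\|$ moves with speed $\pi|\partial_j\Phi|$. On the cube $|s_j|<\pi/2$ we have $\Phi(s)=\psi(A+\sum\eta_j\tan s_j)$, which is nondecreasing in each variable because the eigenvalues are. So $\partial_j\Phi>0$ everywhere, and adding $\pi$ to $s_j$ adds $1$ to $\Phi$. Passing to the limit in the cube gives $\Phi(\frac\pi2,\dots,\frac\pi2)=1$ and $\Phi(-\frac\pi2,\dots,-\frac\pi2)=1-d$.

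Let $S,S'\in\Sigma$ have different slopes and $\Hom(S,S')\ne0$. Up to a common shift there are three cases. In each of them $E$ is an elementary bundle and we take $A$ to be its slope.
\begin{itemize}
\item For $(E,k(x))$ put $s=0$ and $s'=(\frac\pi2,\dots,\frac\pi2)$.
\item For $(k(x)[-d],E)$ put $s=(-\frac\pi2,\dots,-\frac\pi2)$ and $s'=0$.
\item For $(E,E'[q])$, with $E'$ a bundle of slope $A'$, choose coordinates such that $A'-A=\sum_{j>q}\eta_j-\sum_{j\le q}\eta_j$. Put $s=0$, $s'_j=\frac{3\pi}4$ for $j\le q$ and $s'_j=\frac\pi4$ for $j>q$.
\end{itemize}
In every case $\ch(S)$ and $\ch(S')$ are positive multiples of $w(s)$ and $w(s')$, their phases are $\Phi(s)$ and $\Phi(s')$, and $s_j<s'_j$ for all $j$. Increase one coordinate at a time. This shows that $\gamma=\phi(S')-\phi(S)$ is positive, so that $(Z,\phi)$ is admissible. It also shows that the angle between the unit vectors $e,e'$ in the directions of $\ch(S),\ch(S')$ is at most $\pi\gamma$. For $\gamma<1$ and $\alpha,\beta>0$ we obtain
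\[ \|\alpha e-\beta e'\|^2\le\alpha^2+\beta^2-2\alpha\beta\cos\pi\gamma=|Z(\alpha e-\beta e')|^2. \]
So Proposition \ref{supp} applies with $C=1$, which is \eqref{BG}.
\end{proof}

\begin{lemma}\label{chart}
Let $X$ be tame and let $M\to\Stab(X)$ be a map from a complex manifold to the stability conditions with the support property. Suppose that the central charge is a local biholomorphism $M\to\Hom(\Lambda,\CC)$, and that $\phi(S)$ is continuous on $M$, uniformly in $S\in\Sigma$. Then $M\to\Stab(X)$ is a local biholomorphism.
\end{lemma}

\begin{proof}
Near a point $(Z,\phi)$ with the support property, the central charge is a chart of $\Stab(X)$ with values in $\Hom(\Lambda,\CC)$ \cite{Br1,BM}. By Theorem \ref{tame}(a), the point of a small chart over $W$ is the only element of $\Stab(X)$ with central charge $W$ whose phases on $\Sigma$ differ from $\phi$ by less than $1$. So our map is locally the central charge followed by the inverse of the chart.
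\end{proof}

\begin{proof}[Proof of Theorem \ref{more}]
(a) Choose coordinates in which a generator of $\NS(X)_\QQ$ is $h=\sum_j\epsilon_j\eta_j$, with $\epsilon_j=1$ for $j\le p$ and $\epsilon_j=-1$ for $j>p$. By Lemma \ref{ext} and Proposition \ref{gen}, $\Lambda_\QQ$ has the basis $1,h,\dots,h^d$. So $Z\mapsto f(t)=Z(e^{th})$ identifies $\Hom(\Lambda,\CC)$ with the polynomials of degree at most $d$. For $\tau\in\HH^d$ take $B+i\omega=\sum\tau_j\eta_j$. Then $\sigma_{B,\omega}$ has
\[ f(t)=-\int_X\eta_1\cdots\eta_d\cdot\prod_j(\epsilon_jt-\tau_j), \]
and the elementary bundles of slope $th$ have phase $1+\frac1\pi\sum_j\arg(\epsilon_jt-\tau_j)$, with $\arg\in(-\pi,0)$. By Theorem \ref{tame}(a), $\sigma_{B,\omega}$ depends only on the image of $\tau$ in $\Sym^p\HH\times\Sym^q\HH$. Together with the action of $\CC$ we get a map
\[ M=\CC\times\Sym^p\HH\times\Sym^q\HH\longrightarrow\Stab(X). \]
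It is injective, since the parameters are recovered from the roots of $f$ and from the central charge and phase of $k(x)$. By Lemma \ref{chart} it is an open embedding.

Let $\sigma$ be a limit of points of $M$. It has the support property, because this property is constant on connected components (\cite[Lemma 6.2]{Br1} and \cite[Appendix B]{BM}). So its polynomial satisfies $\|e^{th}\|\le C|f(t)|$ for all rational, and hence all real, $t$. Thus $f$ has degree $d$ and no real root. It follows that the parameters converge in $M$, and $\sigma\in M$. Hence $M$ is a connected component. It is contractible because $\HH$ is.

(b) Let $Y\subset X\setminus\{0\}$ be any subset, and write $\DD=R\mathcal{H}om(-,\cO_X)$. Let $F$ be an irreducible reflexive sheaf. Then $\DD F$ has cohomology in degrees $[0,d-2]$, and $H^{d-2}(\DD F)$ has finite length since $d\ge3$. Let $Q$ be the part of this sheaf supported in $Y$. Let $C$ be the fibre of $\DD F\to Q[2-d]$, and put $F_Y=\DD C$. Dualizing gives a triangle
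\begin{equation}\label{FY}
K[-2]\to F\to F_Y\to K[-1],
\end{equation}
where $K$ is a sheaf of finite length supported in $Y$. Near $y\in Y$ the complex $C$ has cohomology in degrees $\le d-3$, so
\begin{equation}\label{depth}
\Hom(k(y),F_Y[j])=\Hom(C,k(y)[j-d])=0\qquad\text{for }j\le2.
\end{equation}
We claim that the union of
\[ \cS_1=\{F_Y\},\qquad\cS_2=\{k(y)[-2]\mid y\in Y\},\qquad\cN=\{k(x)[-1]\mid x\notin Y\} \]
is a simple system. It generates $\Db(X)$ by Proposition \ref{gen}. For $x\notin Y$ and $j\le1$ we have $\Hom(k(x),F_Y[j])=\Ext^j(k(x),F)=0$ by reflexivity. For all $x$ and $j<0$ we have $\Hom(F_Y,k(x)[j])=0$ unless $x$ lies in the support of $K$ and $j=-1$; this exception does not involve a nonpositive shift of an object of $\cS_2\cup\cN$. For irreducible reflexive $F,G$ and $j\le0$, \eqref{FY} and \eqref{depth} give
\[ \Hom(F_Y,G_Y[j])=\Hom(F,G_Y[j])=\Hom(F,G[j]). \]
A nonzero map $F\to G$ is injective with cokernel of finite length, hence invertible by reflexivity. This proves the claim.

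Apply Lemma \ref{tilt} with $Z=-\ch_d+i\rk$. The resulting stability condition is locally finite because $Z$ has discrete image \cite[Lemma 4.4]{Br2}. In it $k(x)$ has phase $3$ for $x\in Y$ and phase $1$ for $x\notin Y$. By Proposition \ref{rigid}, $\phi(k(x))-\phi(k(0))$ is defined on all of $\Stab(X)$. It is continuous with values in $2\ZZ$, so different subsets $Y$ give different components.
\end{proof}

We finish with generic tori.

\begin{proof}[Proof of Theorem \ref{main}]
The torus is tame and $\NS(X)=0$. So the elementary sheaves are the $k(x)$ and the $L\in\hat X$, and $\ch(k(x))$ and $\ch(L)$ form a basis of $\Lambda$. In an admissible pair the phases $\phi(k(x))$ are congruent to each other modulo $2$, and so are the phases $\phi(L)$. By Lemma \ref{ext}, the condition on morphisms is
\[ 0<\phi(k(x))-\phi(L)<d\qquad\text{for all }x\in X,\ L\in\hat X. \]
In particular both sets of phases are finite. There are thus unique $u,v\in\CC$ with $Z(k(x))=e^{i\pi u}$, $Z(L)=e^{i\pi v}$, $\Rea u=\min_x\phi(k(x))$ and $\Rea v=\max_L\phi(L)$. Write $\phi(k(x))=\Rea u+2a(x)$ and $\phi(L)=\Rea v-2b(L)$. The displayed condition becomes \eqref{strip}. So the admissible pairs correspond bijectively to the data $(a,b,u,v)$ of the theorem.

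Up to sign, the classes in Proposition \ref{supp} lie on two rays or in at most two closed cones spanned by such rays. On each of these $Z$ vanishes only at the origin, since $0<\phi(S')-\phi(S)<1$ in (ii). Hence every admissible pair has the support property and is locally finite. By Theorem \ref{tame}(a), $\Stab(X)$ is the disjoint union of the sets $U_{a,b}$.

By Lemma \ref{chart}, each $U_{a,b}$ is open and biholomorphic to the convex domain \eqref{strip}. So the $U_{a,b}$ are the connected components. The domain \eqref{strip} is the product of $\CC$ and a strip, hence biholomorphic to $\CC\times\HH$. Finally, there are at most $2^{2^{\aleph_0}}$ pairs $(a,b)$. Since $d\ge3$, we may take $b=0$ and let $a$ be the characteristic function of any proper subset of $X$, so there are exactly that many.
\end{proof}

\end{document}
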